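\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\overline{g}}
\newcommand{\on}{\overline{\nabla}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Sc}{{\rm Sc}}
\newcommand{\Ric}{{\rm Ric}}

\begin{document}

\title[Geroch theorem with conical singularities]{A short proof of the Geroch theorem with isolated conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Dai, Sun and Wang: if $3\le n\le 7$ or $M$ is spin, a metric on $M\# T^n$ with isolated conical singularities and nonnegative scalar curvature is flat, and its singularities are removable. The cross sections of the cones are arbitrary. An explicit conformal factor and a doubling reduce non-existence and Ricci flatness to the classical theorem for smooth closed manifolds. One integration by parts then shows that $L^2$ harmonic one-forms are parallel. The proof uses no Green's function, no elliptic estimate at the singular points, no obstruction on noncompact manifolds, and no RCD theory.
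\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Geroch conjecture, that the torus $T^n$ carries no metric of positive scalar curvature, was settled by Schoen-Yau with minimal hypersurfaces and by Gromov-Lawson with the Dirac operator. Both methods apply to connected sums.

\begin{thm}[Schoen-Yau \cite{SY}, Gromov-Lawson \cite{GL80}]\label{thm-classical}
Let $Z=Y\# T^n$, where $Y$ is a closed manifold of dimension $n\ge 3$. If $n\le 7$ or $Z$ is spin, then no smooth metric on $Z$ has $\Sc>0$ everywhere.
\end{thm}

For non-orientable $Y$, one applies the oriented statement to the orientation cover of $Z$, which again has a torus summand.

It is natural to ask which singularities of the metric this obstruction tolerates. Dai-Sun-Wang \cite{DSW} showed that isolated conical singularities are among them. The purpose of this paper is to give a simpler proof of their theorem.

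\begin{thm}[{\cite[Theorem 1.1]{DSW}}]\label{thm-main}
Let $M$ be a closed connected manifold of dimension $n\ge3$, with $n\le7$ or $M$ spin. Let $g$ be a metric on $M\#T^n$ with finitely many isolated conical singularities and $\Sc_g\ge0$ on the regular part. Then:
\begin{enumerate}
\item {\rm (Non-existence)} $\Sc_g$ is not positive at any point.
\item {\rm (Rigidity)} $g$ is flat and extends smoothly across the singular points. More precisely, there is an isometry of metric spaces from $(M\#T^n,d_g)$ onto a flat torus, which is a smooth Riemannian isometry on the regular part.
\end{enumerate}
\end{thm}

The charts in which $g$ extends are those provided by the isometry. One cannot prescribe them in advance, because a flat metric can be pulled back by a homeomorphism that is not smooth at one point; see \cite[Remark 1.4]{CFZ}.

Near a conical singularity the metric is asymptotic to $dr^2+r^2g^N$, see Definition \ref{defn-conic}. As in \cite{DSW}, the cross section $N$ need not be a sphere, and we prove the following version at the same time.

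\begin{thm}[{\cite[Theorem 1.5]{DSW}}]\label{thm-bdry}
Theorem \ref{thm-main} remains true if $M$ is compact with boundary and $g$ pinches each boundary component to a conically singular point. Moreover, every cross section is isometric to the unit round sphere.
\end{thm}

We first recall the existing proofs. In \cite{DSW}, the singular points are blown up by a Green's type function, constructed by Fredholm theory in weighted Sobolev spaces. The resulting complete metric is ruled out by the noncompact extensions of Theorem \ref{thm-classical} due to Chodosh-Li \cite{CL} and Wang-Zhang \cite{WZ}. Ricci flatness comes from the spectral theory and eigenfunction asymptotics of the conformal Laplacian on the singular space, and flatness from results on RCD spaces \cite{BKMR,MW}. For Dirac operator methods on conical spaces, see \cite{Chou,JW}.

Theorem \ref{thm-main} is also a case of Schoen's conjecture on uniformly Euclidean metrics \cite{LM}, and the work on that conjecture supplies other proofs in various ranges. Cecchini-Frenck-Zeidler \cite{CFZ} obtained Ricci flatness for point singularities in the spin case. Dai-Wang-Wang-Wei \cite{DWWW} removed point singularities for $n\geq 4$ by verifying the RCD condition. Wang-Wang-Xie \cite{WWX} proved the conjecture for tori, using weighted scalar curvature and the relative index theorem. They replace RCD theory by harmonic maps to the circle, which they control near the singular set by De Giorgi-Nash-Moser theory and gradient estimates, before applying the Bochner formula and the refined Kato inequality. Bi-Zhu \cite[Theorem D]{BZ} proved non-existence and rigidity for a large class of enlargeable singular spaces in all dimensions, by a singular dimension descent with blow-ups of cylindrical rate. These papers treat much more general singularities than we do.

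Our proof of non-existence solves no equation on the singular space. The function $r^{-(n-2)/2}$, familiar from Hardy's inequality, is strictly superharmonic near a cone tip. Hence the conformal factor $1+\delta r^{-(n-2)/2}$ turns the tip into an asymptotically cylindrical end of uniformly positive scalar curvature. We make the end exactly cylindrical, cut it, and double. On the compact remainder the scalar curvature may become negative, but there we only need the first Neumann eigenvalue of the conformal Laplacian to be positive, and this is an open condition. The double then contradicts Theorem \ref{thm-classical}.

For rigidity, the same construction gives Ricci flatness, by a perturbation inside a smooth compact domain. We then follow the scheme of \cite{WWX}, which is Bochner's classical one, but we dispense with all pointwise control of the harmonic forms. Testing the Bochner formula against $(1+|\omega|^2)^{-2/n}$ leaves an error term that tends to zero as soon as $\omega\in L^2$. Thus, apart from textbook facts, the only input is Theorem \ref{thm-classical}, which is itself contained in the case of Theorem \ref{thm-main} without singular points.

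Several other ingredients are borrowed. Doubling goes back to Gromov-Lawson \cite{GL80}, and a reduction to smooth closed manifolds was carried out in dimensions three and four by Li-Mantoulidis \cite{LM} and Kazaras \cite{Kazaras}. The conformal equivalence of cones and cylinders is exploited in Akutagawa-Botvinnik \cite{AB}. The deformation along the Ricci tensor is due to Bourguignon (see \cite{KW}), and its localization by a Neumann eigenvalue to Kazdan \cite{Kazdan}. Refined Kato inequalities were used to remove point singularities by Bando-Kasue-Nakajima \cite{BKN}.

Section \ref{sect-non-existence} contains the definitions, the doubling construction and the proof of non-existence. Section \ref{sect-rigidity} treats rigidity.


\section{Proof of the non-existence result}\label{sect-non-existence}

It is convenient to phrase the definition in terms of the regular part $X$.

\begin{defn}\label{defn-conic}
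A connected Riemannian manifold $(X^n,g)$ without boundary has \emph{finitely many isolated conical singularities} if it contains an open subset identified with $(0,1)\times N$, where $N$ is a closed manifold with components $N_1,\dots,N_k$, such that, with $r$ the coordinate on $(0,1)$:
\begin{enumerate}
\item[(i)] $X_\epsilon:=X\setminus\big((0,\epsilon)\times N\big)$ is compact for every $\epsilon\in(0,1)$;
\item[(ii)] on $(0,1)\times N$ we have $g=\g+h$, where $\g=dr^2+r^2g^N$ for a smooth metric $g^N$ on $N$, and
\begin{equation}\label{eqn-decay}
r^{j}\,|\on^j h|_{\g}\to0 \ \ \text{uniformly as}\ \ r\to0,\qquad j=0,1,2.
\end{equation}
\end{enumerate}
Here $\on$ denotes the Levi-Civita connection of $\g$.
\end{defn}

In \cite{DSW} the quantities in \eqref{eqn-decay} are assumed to be $O(r^\alpha)$ for some $\alpha>0$. We need no rate. The metric completion of $X$ is the compact space $\overline X=X\cup\{o_1,\dots,o_k\}$, and the sets $(0,\epsilon)\times N_i$ form a basis of punctured neighborhoods of $o_i$. We may assume $k\ge1$, since a smooth point can be regarded as a conical one.

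The manifolds $X_\epsilon$ are connected and mutually diffeomorphic. We write $DX$ for their double, a smooth closed connected manifold.

In Theorems \ref{thm-main} and \ref{thm-bdry}, the regular part $X$ contains a copy $T_0$ of $T^n$ minus an open ball, since finitely many interior points can be moved into the summand $M$ by a diffeomorphism. For small $\epsilon$, $T_0$ lies in the interior of $X_\epsilon$, so $DX$ has the form $Y\#T^n$. If $M$ is spin, then so are $X$ and $DX=\partial(X_\epsilon\times[0,1])$. By Theorem \ref{thm-classical}, therefore,
\begin{equation}\label{eqn-no-psc}
DX \ \text{carries no smooth metric with}\ \Sc>0.
\end{equation}

Put $m=\frac{n-2}{2}$ and $c_n=\frac{n-2}{4(n-1)}$. For a smooth function $w>0$, the metric $w^{2/m}g$ has scalar curvature
\begin{equation}\label{eqn-conformal}
c_n^{-1}\,w^{-\frac{m+2}{m}}\left(-\Delta_g w+c_n\Sc_g\,w\right).
\end{equation}
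For a compact connected manifold $K$, possibly with boundary, let
\[
\mu(K,g):=\inf\left\{\int_K\left(|\nabla u|^2+c_n\Sc_g\,u^2\right)d\vol_g \ :\ u\in C^\infty(K),\ \|u\|_{L^2}=1\right\}
\]
be the first Neumann eigenvalue of $-\Delta_g+c_n\Sc_g$. The infimum is attained by a positive function, and it depends continuously on $g$ in the $C^2$ topology. If $K$ is closed and $\mu(K,g)>0$, then taking this function as $w$ in \eqref{eqn-conformal} gives a metric with $\Sc>0$.

On the model cone, $\Delta_{\g}\,r^{-m}=-m^2r^{-m-2}$. By \eqref{eqn-decay},
\[
(\Delta_g-\Delta_{\g})\,r^{-m}=O\big(|h|_{\g}\,r^{-m-2}+|\on h|_{\g}\,r^{-m-1}\big)=o(r^{-m-2}).
\]
Hence every sufficiently small $r_0\in(0,1)$ satisfies
\begin{equation}\label{eqn-superharmonic}
-\Delta_g\,r^{-m}\ge\tfrac{m^2}{2}\,r^{-m-2}\ \ \text{on}\ \ (0,r_0]\times N.
\end{equation}

\begin{prop}\label{prop-double}
Let $(X^n,g)$, $n\ge3$, be as in Definition \ref{defn-conic}. Let $r_0$ satisfy \eqref{eqn-superharmonic} and put $K=X_{r_0}$. If $\mu(K,g)>0$ and $\Sc_g\ge0$ on $X\setminus K$, then $DX$ carries a smooth metric with $\Sc>0$.
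\end{prop}

\begin{proof}
Let $\psi$ be a smooth positive function on $X$ that equals $r^{-m}$ on $X\setminus K$, and set
\[
\widetilde g:=(1+\delta\psi)^{2/m}g.
\]
Fix $\delta>0$ so small that $\mu(K,\widetilde g)>0$. On $X\setminus K$, \eqref{eqn-conformal} and \eqref{eqn-superharmonic} give
\[
\Sc_{\widetilde g}\ \ge\ \frac{m^2\delta}{2c_n}\,r^{-m-2}\,(1+\delta r^{-m})^{-\frac{m+2}{m}}
\ =\ \frac{m^2\delta}{2c_n}\,(r^m+\delta)^{-\frac{m+2}{m}}\ \ge\ 2\sigma
\]
for a constant $\sigma>0$.

Let $s=-\log r$, and consider the cylindrical metric
\[
g_\infty:=\delta^{2/m}\,r^{-2}\,\g=\delta^{2/m}\,(ds^2+g^N).
\]
Condition \eqref{eqn-decay} says that $r^{-2}h$ and its first two covariant derivatives with respect to $g_\infty$ tend to zero as $s\to\infty$. Since
\[
\widetilde g=(e^{-ms}+\delta)^{2/m}\,(ds^2+g^N+r^{-2}h)\ \ \text{on}\ \ X\setminus K,
\]
the same is true of $\widetilde g-g_\infty$. Fix a smooth $\zeta:\R\to[0,1]$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$, and for large $L$ let
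\[
g_L:=\widetilde g+\zeta(s-L)\,(g_\infty-\widetilde g).
\]
This metric differs from $\widetilde g$ only on $\{s\ge L\}$, where both are uniformly $C^2$-close to $g_\infty$ as $L\to\infty$. So we can fix $L$ such that $g_L=\widetilde g$ on $K$ and $\Sc_{g_L}\ge\sigma$ on $X\setminus K$.

Cut $X$ along $\{s=L+2\}$. Since $g_L$ is a product near the cut, it doubles to a smooth metric $g_D$ on $DX$. Now $(DX,g_D)$ consists of two copies of $(K,\widetilde g)$ and of necks on which $\Sc_{g_D}\ge\sigma$. Splitting the integral in the definition of $\mu$ over these pieces, we get
\[
\mu(DX,g_D)\ge\min\{\mu(K,\widetilde g),\,c_n\sigma\}>0.
\]
Thus $g_D$ is conformal to a metric with $\Sc>0$.
\end{proof}

\begin{proof}[Proof of non-existence in Theorems \ref{thm-main} and \ref{thm-bdry}]
Suppose that $\Sc_g(x)>0$. Choose $r_0$ satisfying \eqref{eqn-superharmonic} so that $x$ is an interior point of $K=X_{r_0}$. Clearly $\mu(K,g)\ge0$. If it were zero, the minimizer would be constant and $\Sc_g$ would vanish on $K$. Hence $\mu(K,g)>0$, and Proposition \ref{prop-double} contradicts \eqref{eqn-no-psc}.
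\end{proof}


\section{Rigidity of scalar flat metrics with conical singularities}\label{sect-rigidity}

Throughout this section, $(X,g)$ is the regular part in Theorem \ref{thm-main} or \ref{thm-bdry}. We already know that $\Sc_g\equiv0$.

\begin{lem}\label{lem-Ricci}
The metric $g$ is Ricci flat.
\end{lem}

\begin{proof}
Suppose that $\Ric_g(x)\ne0$. Choose $r_0$ satisfying \eqref{eqn-superharmonic} so that $x$ is an interior point of $K=X_{r_0}$. Take a smooth $\eta\ge0$ supported in the interior of $K$ with $\eta(x)>0$, and let $g_t=g-t\eta\,\Ric_g$. Since $\Sc_g\equiv0$, we have $\Sc_{g_t}=O(t)$ uniformly on $K$, and the first variation formula for the total scalar curvature gives
\[
\int_K\Sc_{g_t}\,d\vol_{g_t}=t\int_K\eta\,|\Ric_g|^2\,d\vol_g+O(t^2).
\]
Write $u\in C^\infty(K)$ as $u=b+v$, where $b$ is constant and $\int_Kv\,d\vol_{g_t}=0$. The Poincar\'e inequality on $(K,g_t)$ holds with a uniform constant for small $t$. Hence there are $\kappa,C>0$, independent of $u$ and of small $t>0$, such that
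\[
\int_K\left(|\nabla u|^2+c_n\Sc_{g_t}u^2\right)d\vol_{g_t}\ \ge\ (\kappa-Ct)\,\|v\|^2-2Ct\,|b|\,\|v\|+\kappa t\,b^2,
\]
where $\|\cdot\|$ is the norm of $L^2(K,g_t)$. For small $t>0$ we have $C^2t^2<\kappa t(\kappa-Ct)$, so the right hand side is a positive definite form in $(|b|,\|v\|)$. Thus $\mu(K,g_t)>0$. As $g_t=g$ near $(0,r_0]\times N$, Proposition \ref{prop-double} applies to $g_t$ and contradicts \eqref{eqn-no-psc}.
\end{proof}

\begin{lem}\label{lem-parallel}
Every smooth, closed and co-closed one-form $\omega\in L^2(X)$ is parallel.
\end{lem}

\begin{proof}
Let $f=1+|\omega|^2$. It is integrable because $X$ has finite volume. By Lemma \ref{lem-Ricci}, the Bochner formula reads $\frac12\Delta f=|\nabla\omega|^2$. The tensor $\nabla\omega$ is symmetric and trace free, so by Cauchy-Schwarz each of its eigenvalues $\lambda$ satisfies $\lambda^2\le(n-1)(|\nabla\omega|^2-\lambda^2)$, that is, $\lambda^2\le\frac{n-1}{n}|\nabla\omega|^2$. Since $df=2\nabla\omega(\,\cdot\,,\omega^\sharp)$, we obtain the refined Kato inequality in the form
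\begin{equation}\label{eqn-Kato}
|\nabla f|^2\le\tfrac{4(n-1)}{n}\,f\,|\nabla\omega|^2.
\end{equation}
For $\chi\in C^\infty_0(X)$, put
\[
I=\int_X\chi^2f^{-\frac2n}\,|\nabla\omega|^2,\qquad J=\int_X|\nabla\chi|^2f^{1-\frac2n}.
\]
Integration by parts, \eqref{eqn-Kato} and Cauchy-Schwarz give
\begin{align*}
I=\frac12\int_X\chi^2f^{-\frac2n}\Delta f
&=\frac1n\int_X\chi^2f^{-1-\frac2n}|\nabla f|^2-\int_X\chi f^{-\frac2n}\langle\nabla\chi,\nabla f\rangle\\
&\le\frac{4(n-1)}{n^2}\,I+2\sqrt{IJ}.
\end{align*}
Since $1-\frac{4(n-1)}{n^2}=\left(\frac{n-2}{n}\right)^2>0$, it follows that $I\le C(n)J$. By H\"older's inequality,
\begin{equation}\label{eqn-Holder}
I\le C(n)\left(\int_X|\nabla\chi|^n\right)^{\frac2n}\left(\int_{\{\nabla\chi\ne0\}}f\right)^{1-\frac2n}.
\end{equation}
Now take $\chi=1$ on $X_{2\epsilon}$ and $\chi=0$ outside $X_\epsilon$, with $|\nabla\chi|\le C/\epsilon$. The set $\{\epsilon\le r\le2\epsilon\}$ has volume $O(\epsilon^n)$. So, as $\epsilon\to0$, the first integral in \eqref{eqn-Holder} stays bounded, and the second tends to zero because $f\in L^1(X)$. Hence $\nabla\omega=0$.
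\end{proof}

\begin{proof}[Proof of rigidity in Theorems \ref{thm-main} and \ref{thm-bdry}]
We first construct a local isometry to a flat torus. Collapsing a neighborhood of the closure of $X\setminus T_0$ to a point gives a smooth map $\Phi:X\to T^n=\R^n/\Z^n$ that is constant outside a compact set and surjective on fundamental groups. The forms $\beta_i=\Phi^*d\theta_i$, $1\le i\le n$, are closed and compactly supported.

Project $-\beta_i$ orthogonally onto the $L^2$-closure of $\{d\varphi:\varphi\in C_0^\infty(X)\}$. By the Poincar\'e inequality on the compact connected domains $X_\epsilon$, every element of this closure is the differential of a function in $W^{1,2}_{\rm loc}(X)$. So the projection has the form $du_i$. Orthogonality says that $\Delta u_i=-\operatorname{div}\beta_i$ weakly, and $u_i$ is smooth on $X$ by interior regularity. Thus $\omega_i:=\beta_i+du_i$ is smooth, closed, co-closed and in $L^2$. By Lemma \ref{lem-parallel} it is parallel.

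The map
\[
F:=\Phi+(u_1,\dots,u_n):X\to T^n
\]
satisfies $F^*d\theta_i=\omega_i$. It is homotopic to $\Phi$, hence surjective on fundamental groups. If a constant linear combination $\sum a_i\omega_i$ vanishes at one point, then it vanishes identically, and integrating it over loops that map to the standard generators of $\pi_1(T^n)$ shows that all $a_i=0$. So the $\omega_i$ form a parallel coframe, and $g=\sum G_{ij}\,\omega_i\otimes\omega_j$ for a constant positive definite matrix $(G_{ij})$. In other words, $F$ is a local isometry to $T^n$ with the flat metric $\sum G_{ij}\,d\theta_i\otimes d\theta_j$. In particular, $g$ is flat.

Next we show that $F$ is injective. Being $1$-Lipschitz, it extends continuously to $\overline F:\overline X\to T^n$. Let
\[
P=\overline F(\{o_1,\dots,o_k\}),\qquad X'=X\setminus F^{-1}(P)=\overline F^{\,-1}(T^n\setminus P).
\]
Since $\overline X$ is compact, $F:X'\to T^n\setminus P$ is a proper local diffeomorphism, hence a covering. The sets $F^{-1}(P)\subset X$ and $P\subset T^n$ are closed and discrete. As $n\ge3$, removing them affects neither connectedness nor fundamental groups. The covering is therefore connected and surjective on fundamental groups, so it has one sheet. If two distinct points of $X$ had the same image, then disjoint neighborhoods of them would have overlapping open images, and some point outside $P$ would have two preimages. Thus $F$ is injective on $X$.

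So $F$ is a Riemannian isometry from $X$ onto the complement of a finite set in a flat torus. Deleting a finite set does not change distances in the torus. Passing to metric completions, we conclude that $\overline F:\overline X\to T^n$ is an isometry.

It remains to identify the cross sections. Let $\phi_\epsilon(r,y)=(\epsilon r,y)$. By \eqref{eqn-decay}, the flat metrics $\epsilon^{-2}\phi_\epsilon^*g$ converge to $\g$ in $C^2_{\rm loc}$ as $\epsilon\to0$. Hence $\g$ is flat, and $g^N$ has constant sectional curvature $1$. For small $\epsilon$, the inclusion $(0,\epsilon)\times N_i\subset(0,1)\times N_i$ is a homotopy equivalence that factors through a punctured Euclidean ball centered at $o_i$. Therefore $N_i$ is simply connected, and so it is the unit round sphere.
\end{proof}

\begin{rmrk}
The assumption that $n\le7$ or $M$ is spin entered only through \eqref{eqn-no-psc}. It can thus be dropped if Theorem \ref{thm-classical} is replaced by its version in all dimensions, as stated in \cite[Theorem A]{BZ}. Likewise, Section \ref{sect-non-existence} and Lemma \ref{lem-Ricci} show that $\Sc_g\ge0$ implies $\Ric_g\equiv0$ for any $(X^n,g)$ as in Definition \ref{defn-conic} with $n\geq 3$ that satisfies \eqref{eqn-no-psc}. By \cite{GL83}, this covers $M\#W$ when $M$ is spin and $W$ is closed, spin and $\Lambda^2$-enlargeable.
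\end{rmrk}


\end{document}
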